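\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4wide}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label=\roman*)}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\fx}{\mathfrak{x}}
\newcommand{\fy}{\mathfrak{y}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\scB}{\mathscr{B}}
\newcommand{\scD}{\mathscr{D}}
\newcommand{\scG}{\mathscr{G}}
\newcommand{\scM}{\mathscr{M}}
\newcommand{\scN}{\mathscr{N}}
\newcommand{\scO}{\mathscr{O}}
\newcommand{\Mf}{\scM(f^{-\alpha})}
\newcommand{\tB}{\widetilde{\scB}}
\newcommand{\tV}{\widetilde{V}}
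\newcommand{\ta}{\widetilde{\alpha}}
\newcommand{\tb}{\widetilde{b}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\gen}{gen}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\dep}{depth}

\begin{document}

\title[Optimal bounds for the generating level]{Optimal bounds for the generating level of weight filtration steps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the optimal bounds, in terms of the minimal exponent, for the generating level of the Hodge filtration on the weight filtration steps of $\scO_X(*f)f^{-\alpha}$ and on their graded quotients. We deduce them from stronger bounds, which involve further roots of the Bernstein-Sato polynomial and the depths of subquotients of the microlocal multiplier ideals. These improve the bounds of Dakin and of Musta\c{t}\u{a} and Popa by amounts that can grow linearly with the dimension. For isolated singularities we compute all the generating levels exactly. Finally, we show that neither the Bernstein-Sato polynomial nor the spectrum determines the generating level, even up to a bounded error.
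\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{secintro}

Let $X$ be a complex manifold of dimension $n$, and let $f$ be a holomorphic function on $X$, not necessarily reduced, whose zero locus $Z$ is a hypersurface. For $\alpha\in\bQ$, the left $\scD_X$-module $\Mf:=\scO_X(*f)f^{-\alpha}$ underlies a complex mixed Hodge module. Its Hodge filtration $F_\bullet$ begins in degree $0$ and its weight filtration $W_\bullet$ begins in degree $n$. This structure depends only on $\alpha$ modulo $\bZ$, so throughout we take $\alpha\in(0,1]$. We put
\[n_\alpha:=n+\lfloor\alpha\rfloor\]
and study the steps $W_{n_\alpha+l}\Mf$ with $l\geq 0$. The only nonzero step left out is $W_n\scO_X(*f)=\scO_X$.

We work locally at a critical point $\fx\in Z$ of $f$, with local ring $(\scO,\fm)$ and Jacobian ideal $J=(\partial_1f,\ldots,\partial_nf)$. For a $\scD_X$-module $\scN$ with a good filtration, the \emph{generating level} $\gen\scN$ is the least $k$ such that $F_i\scD_X\cdot F_k\scN=F_{k+i}\scN$ at $\fx$ for all $i\geq0$. It is $-\infty$ if $\scN_\fx=0$. Let $b_{f,\fx}(s)$ be the local Bernstein-Sato polynomial and $\tb_{f,\fx}(s):=b_{f,\fx}(s)/(s+1)$. The \emph{minimal exponent} $\ta=\ta_{f,\fx}>0$ is the least root of $\tb_{f,\fx}(-s)$. At a non-critical point it is taken to be $\infty$.

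Saito \cite{Sai09} computed $\gen\scO_X(*f)$ for weighted homogeneous isolated singularities; see \cite{Zha21} for general $\alpha$. Musta\c{t}\u{a} and Popa (\cite{MP20a}, Theorem E) proved the general inequality
\begin{equation}\label{eqMP}
\gen\Mf\leq n-\lceil\alpha+\ta\rceil.
\end{equation}
Dakin \cite{Dak25} asked for the generating level of the weight filtration steps. His partial answer (Theorem 1.12 and Corollary 1.13 of that paper) consists of the bounds\footnote{We follow the numbering of the March 2025 version of \cite{Dak25}. There \eqref{eqDgr} is stated with $n+l$ in place of $n_\alpha+l$. For $\alpha=1$ this is too strong by one: for $f=x_1x_2$ on $\bC^2$ it would give the nonzero module $\gr^W_4\scO_X(*f)$ a negative generating level. The proof of Theorem 4.34 there concerns the form given here.}
\begin{align}
\gen\gr^W_{n_\alpha+l}\Mf&\leq n+1-l-\lceil\alpha+\ta\rceil,\label{eqDgr}\\
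\gen W_{n+l}\Mf&\leq n+1-\lfloor\alpha\rfloor-\lceil\alpha+\ta\rceil.\label{eqDW}
\end{align}
More recently, L\H{o}rincz and Yang \cite{LY26} described the weight filtration by means of $b$-functions, and L\H{o}rincz and Perlman \cite{LP26} implemented algorithms for both filtrations and for $\gen\Mf$.

Our first result replaces \eqref{eqDW} by the optimal bound. For $l\gg0$ it also sharpens \eqref{eqMP}, and it decides when \eqref{eqMP} is attained in the case $\alpha+\ta\in\bZ$.

\begin{defn}
The point $\fx$ is \emph{extremal} if $\ta$ is a simple root of $\tb_{f,\fx}(-s)$ and $\ta_{f,\fy}>\ta$ for all $\fy\in Z\setminus\{\fx\}$ near $\fx$.
\end{defn}

\begin{thm}[Section \ref{subsecBS}, Corollary \ref{corqh} and Proposition \ref{propopt} below]\label{thmA}
Let $l\geq0$.
\begin{enumerate}
\item If $l\geq1$, $\alpha+\ta\in\bZ$ and $\fx$ is extremal, then
\[\gen W_{n_\alpha+l}\Mf=n-\alpha-\ta.\]
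\item In all other cases,
\[\gen W_{n_\alpha+l}\Mf\leq\max\{0,\,n-1-\lfloor\alpha+\ta\rfloor\}.\]
\end{enumerate}
Equality holds in ii) for every weighted homogeneous isolated singularity. For given $n$ and $\alpha$, these singularities realise every possible value of $\lfloor\alpha+\ta\rfloor$.
\end{thm}

For example, the intersection complex $\scD_X$-module $\gr^W_{n+1}\scO_X(*f)$ of $Z$ is generated at level $\max\{0,n-2-\lfloor\ta\rfloor\}$.

For the higher graded quotients, the minimal exponent can be replaced by later roots.

\begin{defn}
For $\lambda\in\bQ$, list the roots of $\tb_{f,\fx}(-s)$ lying in $\lambda+\bZ$, with multiplicity, as $\beta_1(\lambda)\leq\beta_2(\lambda)\leq\cdots$. Put $\beta_l(\lambda):=\infty$ if there are fewer than $l$ of them.
\end{defn}

\begin{thm}[Corollary \ref{corroots} and Proposition \ref{propopt} below]\label{thmB}
Let $l\geq1$, and assume that $\gr^W_{n_\alpha+l}\Mf\neq0$ at $\fx$. Then
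\[\beta_l(\alpha)-\alpha\leq\gen\gr^W_{n_\alpha+l}\Mf\leq n+1-l-\alpha-\beta_l(-\alpha).\]
For every quadruple $(n,l,\alpha,\lceil\alpha+\ta\rceil)$ arising in this way, some function attains both this upper bound and \eqref{eqDgr}.
\end{thm}

The upper bound implies \eqref{eqDgr}, because $\alpha+\beta_l(-\alpha)\geq\lceil\alpha+\ta\rceil$. It can be half as large (Example \ref{egroots}). The theorem also shows that the weight $n_\alpha+l$ can occur only if
\[\beta_l(\alpha)+\beta_l(-\alpha)\leq n+1-l.\]
The upper bound for the highest weight in \cite{Dak25}, Theorem 1.10, is the weaker condition $\beta_l(\alpha)<\infty$.

Both theorems come from a more precise one. Let $\tV^\gamma\subseteq\scO$, for $\gamma\in\bQ$, be Saito's microlocal multiplier ideals, which are recalled in Section \ref{secmicro}.

\begin{defn}\label{defdelta}
For $l\geq0$, put $W_l\tV^\gamma:=\{g\in\tV^\gamma\mid f^lg\in\tV^{>\gamma+l}\}$. For $l\geq1$, put
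\[P_l^\gamma:=\frac{W_l\tV^\gamma}{W_{l-1}\tV^\gamma+fW_{l+1}\tV^{\gamma-1}},\qquad
\delta_l(\lambda):=\min_{\gamma\in\lambda+\bZ}\left(\gamma+\dep_{\scO}P_l^\gamma\right),\]
where $\dep 0=\infty$. The \emph{depth exponent} of $f$ at $\fx$ is
\[\delta:=\min_{l\geq1,\ \lambda\in\bQ}\left(\delta_l(\lambda)+l-1\right).\]
\end{defn}

We shall see that $\delta_l(\lambda)\geq\beta_l(\lambda)$, and that $\delta\geq\ta$, with equality precisely at extremal points. Write $\reg\scN$ for the Castelnuovo-Mumford regularity of $\gr^F\scN_\fx$ over $\gr^F\scD_{X,\fx}$, viewed as a polynomial ring over $\scO$.

\begin{thm}[Theorems \ref{thmreg} and \ref{thmsteps} below]\label{thmC}
For every $f$ and every $l\geq1$,
\begin{align*}
\gen\gr^W_{n_\alpha+l}\Mf&\leq\reg\gr^W_{n_\alpha+l}\Mf=n+1-l-\alpha-\delta_l(-\alpha),\\
\gen W_{n_\alpha}\Mf&\leq\max\{0,\,n-1-\lfloor\alpha+\delta\rfloor\},\\
\gen W_{n_\alpha+l}\Mf&\leq\max\{0,\,n-\lceil\alpha+\delta\rceil\}.
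\end{align*}
\end{thm}

For $f=x_1\cdots x_n$ the last bound is $0$, which is the true value, whereas \eqref{eqMP} gives $n-2$. The gain over \eqref{eqMP} can be linear in $n$ for isolated singularities too (Example \ref{egcusp}).

For an isolated singularity we answer Dakin's question completely. Let $A:=\scO/J$ be the Milnor algebra and let $V^\gamma A$ be the image of $\tV^\gamma$. Multiplication by $f$ induces a nilpotent endomorphism of $\gr_VA$ of degree $1$. We call the chains in a homogeneous Jordan basis \emph{strings}. Thus a string of length $l$ that begins in degree $\gamma$ ends in degree $\gamma+l-1$.

\begin{thm}[Section \ref{seciso} below]\label{thmD}
Assume that $\fx$ is an isolated critical point.
\begin{enumerate}
\item For $l\geq0$, $\gen W_{n_\alpha+l}\Mf$ is the largest $k\geq1$ for which there exists
\[u\in V^{k+\alpha}A\setminus fV^{k+\alpha-1}A\quad\text{with}\quad f^lu\in V^{>k+\alpha+l}A.\]
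It is $0$ if there is no such $k$.
\item For $l\geq1$, $\gen\gr^W_{n_\alpha+l}\Mf$ is the largest $k$ such that a string of length $l$ begins in degree $k+\alpha$.
\item The depth exponent $\delta$ is the least degree in which a string ends. If $\alpha+\delta\in\bZ$, then $\gen\Mf=n-\alpha-\delta$.
\end{enumerate}
\end{thm}

For non-isolated singularities we obtain the exact generating level only as a condition on the ideals $\tV^\gamma$ (Corollary \ref{corgens}). The next result shows that the usual discrete invariants cannot give a formula.

\begin{thm}[Section \ref{subsecno} below]\label{thmE}
Let $C$ be a positive integer.
\begin{enumerate}
\item There are two functions in the same number of variables, with the same Bernstein-Sato polynomial, for which the values of $\gen\scO_X(*f)$ differ by at least $C$.
\item There is a family $f_\tau$ of isolated singularities with constant Milnor number and spectrum, such that $\gen\scO_X(*f_\tau)\leq\gen\scO_X(*f_0)-C$ for all $\tau\neq0$.
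\end{enumerate}
\end{thm}

Our starting point is Dakin's formula for the two filtrations, which extends formulae in \cite{MP20b} and \cite{Ola23}, together with an exact sequence of Davis and Yang \cite{DY26}. The use of duality to bound generating levels is due to Musta\c{t}\u{a} and Popa. In particular, the bound on $\gen$ in Theorem \ref{thmreg} is a form of their Ext criterion (\cite{MP20a}, Proposition 3.3). We treat the lowest weight step by varying $\alpha$, in the spirit of the wall-crossing of Davis and Vilonen \cite{DV23}. The analysis of extremal points uses a reducedness argument of Schnell and Yang \cite{SY26}.

Section \ref{secmicro} expresses the minimal generators of each weight step through microlocal multiplier ideals. Section \ref{secbounds} proves the bounds, and Section \ref{seciso} treats isolated singularities. Section \ref{secegs} contains the examples, which give the optimality statements and Theorem \ref{thmE}.

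\section{Hodge filtrations via microlocal multiplier ideals}\label{secmicro}

\noindent In this section we compute $\gr^F$ of the weight filtration steps. We shrink $X$ around $\fx$ whenever convenient, fix local coordinates, and usually identify sheaves with their stalks at $\fx$.

\subsection{Microlocal prerequisites}

Let $\scB=\scO_X[\partial_t]$ be the direct image of $\scO_X$ under the graph embedding of $f$, and let $\tB=\scO_X[\partial_t,\partial_t^{-1}]$. The actions are
\[\partial_i\cdot g\partial_t^k=\partial_i(g)\partial_t^k-\partial_i(f)g\partial_t^{k+1},\qquad t\cdot g\partial_t^k=fg\partial_t^k-kg\partial_t^{k-1}.\]
Put $s=-\partial_tt$, so that $\partial_ts=(s-1)\partial_t$. On both modules, $F_k$ consists of the elements of order at most $k$ in $\partial_t$. Put $G_k\tB:=\scD_X[s,\partial_t^{-1}]\cdot\partial_t^k$, which contains $F_k\tB$. Let $V^\bullet\scB$ be the Kashiwara-Malgrange filtration, indexed so that $s+\gamma$ is nilpotent on $\gr_V^\gamma\scB$.

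\begin{prop}[\cite{Sai94}; \cite{Sai16}, Section 1.3; \cite{MSS20}, Sections 1.1 and 1.5]\label{propV}
The microlocal $V$-filtration $V^\bullet\tB$ is a decreasing, left-continuous filtration by $\scD_X[s,\partial_t^{-1}]$-modules with the following properties.
\begin{enumerate}
\item Its jumps lie in $\frac1d\bZ$ for some $d\geq1$. We have $\partial_tV^\gamma\tB=V^{\gamma-1}\tB$ for all $\gamma$, and $V^\gamma\tB=V^\gamma\scB\oplus F_{-1}\tB$ for $\gamma\leq1$.
\item Up to a shift of $F$, $(\gr_V^\gamma\tB,F)$ underlies a monodromy eigenspace of the vanishing cycle mixed Hodge module. It is supported on the critical points of $f$ in $Z$. The nilpotent operator $N=s+\gamma$ underlies a morphism to a Tate twist, and so its powers are strict: $\operatorname{im}N^l\cap F_{k+l}=N^lF_k$.
\item At any $\fy\in Z$, we have $1\in V^\gamma\tB$ if and only if $\gamma\leq\ta_{f,\fy}$.
\item The multiplicity of $\gamma$ as a root of $\tb_{f,\fx}(-s)$ is the least $m\geq0$ such that $N^m$ annihilates $\gr^G_0\gr_V^\gamma\tB$ at $\fx$.
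\end{enumerate}
\end{prop}

The \emph{microlocal multiplier ideals} are $\tV^\gamma:=\gr^F_0V^\gamma\tB\subseteq\scO_X$. By i), taking leading coefficients identifies $\gr^F_kV^\gamma\tB$ with $\tV^{\gamma+k}$. Under this identification $\partial_i$ acts as $-\partial_if$ and $s$ acts as $-f$. Hence
\[T\,\tV^\gamma\subseteq\tV^{\gamma+1},\qquad\text{where } T:=(f)+J.\]
By i) and iii),
\begin{equation}\label{eqG}
F_{-j}\tB\subseteq G_{-j}\tB\subseteq V^{\ta+j}\tB.
\end{equation}
In particular, $\tV^\gamma=\scO$ if and only if $\gamma\leq\ta$.

Put $E^\gamma:=\tV^\gamma/\tV^{>\gamma}$ and $E:=\bigoplus_\gamma E^\gamma$, so that $\gr^F_k\gr_V^\gamma\tB=E^{\gamma+k}$. Then $E$ is a graded module over $S:=\bC[\xi_1,\ldots,\xi_n]$, where $\xi_i$ acts as $\partial_if$. Multiplication by $f$ induces a nilpotent $S$-linear endomorphism $\nu$ of $E$ of degree $1$. The modules of Definition \ref{defdelta} are the graded pieces of
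\begin{equation}\label{eqP}
P_l=\ker\nu^l\big/\left(\ker\nu^{l-1}+\nu\ker\nu^{l+1}\right).
\end{equation}
They vanish unless $\gamma\in\frac1d\bZ$ and $\gamma\geq\ta$, and they do not all vanish. So the minima in Definition \ref{defdelta} exist, and $\ta\leq\delta<\infty$.

For both $\scB$ and $\tB$, write $K_lV^\gamma:=\{u\in V^\gamma\mid(s+\gamma)^lu\in V^{>\gamma}\}$. The next lemma identifies $W_l\tV^\gamma$ with the weighted microlocal multiplier ideal of \cite{Dak25}. Given this, its second part is Lemma 4.17 of that paper.

\begin{lem}\label{lemsymbol}
Let $l\geq0$.
\begin{enumerate}
\item $\gr^F_kK_lV^\gamma\tB=W_l\tV^{\gamma+k}$ for all $\gamma\in\bQ$ and $k\in\bZ$.
\item $\gr^F_kK_{l+\lfloor\alpha\rfloor}V^\alpha\scB=W_l\tV^{k+\alpha}$ for all $k\geq0$.
\end{enumerate}
\end{lem}

\begin{proof}
i) The inclusion $\subseteq$ holds because $s$ acts on leading coefficients as $-f$. Conversely, let $u\in F_kV^\gamma\tB$ have leading coefficient in $W_l\tV^{\gamma+k}$. Then $N^l\overline u\in F_{k+l-1}\gr_V^\gamma\tB$. By strictness, $N^l\overline u=N^l\overline v$ for some $v\in F_{k-1}V^\gamma\tB$. The element $u-v$ lies in $K_lV^\gamma\tB$ and has the same leading coefficient as $u$.

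ii) By i), it suffices to show that
\[K_lV^\alpha\tB=K_{l+\lfloor\alpha\rfloor}V^\alpha\scB\oplus F_{-1}\tB.\]
For $\alpha<1$ this follows from Proposition \ref{propV}.i). Let $\alpha=1$. By \eqref{eqG}, $F_{-1}\tB\subseteq V^{>1}\tB$. Since $t$ is injective on $\scB$ and $tV^{>0}\scB=V^{>1}\scB$, we have for $v\in\scB$ that
\[v\in V^{>1}\tB\iff\partial_tv\in V^{>0}\scB\iff(s+1)v=-t\partial_tv\in V^{>1}\scB.\]
Now take $v=(s+1)^lu$ with $u\in V^1\scB$.
\end{proof}

\subsection{Minimal generators of the weight filtration steps}

Let $\psi:\scB\to\Mf$ be the $\scD_X$-linear map
\[g\partial_t^k\mapsto\alpha(\alpha+1)\cdots(\alpha+k-1)\,gf^{-\alpha-k}.\]
Dakin's formula (\cite{Dak25}, Theorem 3.21; see also \cite{DY26}, Corollary 1.2 and Section 1.1) states that
\begin{equation}\label{eqformula}
F_kW_{n+j}\Mf=\psi(F_kK_jV^\alpha\scB)\qquad\text{for } k,j\geq0.
\end{equation}

\begin{prop}\label{propgr}
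There are isomorphisms, under which $\partial_i$ acts as $-\partial_if$,
\begin{align*}
\gr^F_0W_{n_\alpha+l}\Mf&\simeq W_l\tV^{\alpha}&&(l\geq0),\\
\gr^F_kW_{n_\alpha+l}\Mf&\simeq W_l\tV^{k+\alpha}/fW_{l+1}\tV^{k+\alpha-1}&&(l\geq0,\ k\geq1),\\
\gr^F_k\gr^W_{n_\alpha+l}\Mf&\simeq P_l^{k+\alpha}&&(l\geq1,\ k\in\bZ).
\end{align*}
\end{prop}

\begin{proof}
We first check the exactness of
\begin{equation}\label{eqses}
0\to F_{k-1}K_{j+1}V^\alpha\scB\xrightarrow{s+\alpha}F_kK_jV^\alpha\scB\xrightarrow{\psi}F_kW_{n+j}\Mf\to0,
\end{equation}
which is the weighted form of \cite{DY26}, Corollary 1.2. By \cite{MP20b}, Section 2, $\scB$ embeds in $\scB[f^{-1}]\simeq\scO_X[f^{-1},s]f^s$, and the two modules have the same $V^\gamma$ for $\gamma>0$. Here $F$ becomes the filtration by degree in $s$, and $\psi$ becomes evaluation at $s=-\alpha$. So $s+\alpha$ is injective and $\psi\circ(s+\alpha)=0$.

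An element of $F_kK_jV^\alpha\scB\cap\ker\psi$ equals $(s+\alpha)v$ for some $v\in\scB[f^{-1}]$ of degree at most $k-1$. Since $s+\alpha$ is bijective on $\gr_V^\gamma$ for $\gamma<\alpha$, we have $v\in V^\alpha$, and hence $v\in F_{k-1}K_{j+1}V^\alpha\scB$. Together with \eqref{eqformula}, this proves exactness.

Now take $j=l+\lfloor\alpha\rfloor$, and divide \eqref{eqses} by the same sequence for $k-1$. Lemma \ref{lemsymbol} gives the first two isomorphisms. The third follows at once for $k\geq1$. It also follows for $k=0$, because $f\scO=f\tV^{>\alpha-1}\subseteq W_0\tV^\alpha$. For $k<0$ both sides vanish.
\end{proof}

For a $\scD_X$-module $\scN$ with a good filtration, let
\[Q_k(\scN):=\gr^F_k\scN_\fx\Big/\sum_i\partial_i\gr^F_{k-1}\scN_\fx.\]
Then $\gen\scN=\sup\{k\mid Q_k(\scN)\neq0\}$, and $Q_k$ is right exact on strict short exact sequences. Proposition \ref{propgr} immediately gives the following.

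\begin{cor}\label{corgens}
Let $k\geq1$, $l\geq0$ and $\gamma=k+\alpha$. Then
\[Q_k(W_{n_\alpha+l}\Mf)\simeq\frac{W_l\tV^\gamma}{JW_l\tV^{\gamma-1}+fW_{l+1}\tV^{\gamma-1}}.\]
In particular,
\[Q_k(\Mf)\simeq\frac{\tV^\gamma}{T\tV^{\gamma-1}},\qquad
Q_k\left(\frac{\Mf}{W_{n_\alpha}\Mf}\right)\simeq\frac{\tV^\gamma}{\tV^{>\gamma}+T\tV^{\gamma-1}}.\]
\end{cor}

\section{Generating level and the depth exponent}\label{secbounds}

\noindent We treat the graded quotients first, by duality. Using the result for all $\alpha$ at once, we then bound the generating level of the weight steps. Finally we compare with the Bernstein-Sato polynomial. We abbreviate
\[\scG_l(\alpha):=\gr^W_{n_\alpha+l}\Mf.\]

\subsection{The graded quotients}

Let $C_k(\scN)$ be the stalk at $\fx$ of $\gr^F_{k-n}\operatorname{DR}\scN$, that is, the complex
\[\gr^F_{k-n}\scN\to\Omega_X^1\otimes\gr^F_{k-n+1}\scN\to\cdots\to\Omega_X^n\otimes\gr^F_k\scN\]
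in degrees $-n,\ldots,0$. It is the degree $k$ part of the Koszul complex of $\gr^F\scN$. Thus $H^0C_k(\scN)\simeq Q_k(\scN)$, and
\[\reg\scN=\sup\{k-j\mid H^{-j}C_k(\scN)\neq0\}\geq\gen\scN.\]

Let $\alpha':=1+\lfloor\alpha\rfloor-\alpha$ be the representative of $-\alpha$ in $(0,1]$. By the cyclic covering construction (\cite{Dak25}, Lemma 2.16), $\Mf$ and $\scM(f^{-\alpha'})$ are the eigenspaces, for inverse characters, of a finite cyclic group acting on a graded-polarisable rational mixed Hodge module in the sense of \cite{Sai90}. Averaging a polarisation of its weight $w$ quotient over the group gives a filtered isomorphism
\[\mathbb D\gr^W_w\Mf\simeq\gr^W_w\scM(f^{-\alpha'})(w).\]
The graded de Rham functor is compatible with duality (\cite{Sai88a}, Section 2.4; see also \cite{Sch16}, Lemma 7.4). Namely, the Grothendieck dual of $\gr^F_p\operatorname{DR}$ of the first of these weight $w$ modules is $\gr^F_{-p-w}\operatorname{DR}$ of the second. For $w=n_\alpha+l$ this reads
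\begin{equation}\label{eqdual}
R\operatorname{Hom}_{\scO}\left(C_k(\scG_l(\alpha)),\scO[n]\right)\simeq C_{k'}(\scG_l(\alpha')),\qquad k'=n-\lfloor\alpha\rfloor-l-k.
\end{equation}
By Proposition \ref{propgr}, the term in degree $-a$ of the complex on the right is a sum of $\binom na$ copies of $P_l^{\gamma-a}$, where
\begin{equation}\label{eqgamma}
\gamma=k'+\alpha'=n+1-l-\alpha-k.
\end{equation}

\begin{thm}\label{thmreg}
For $l\geq1$,
\[\gen\scG_l(\alpha)\leq\reg\scG_l(\alpha)=n+1-l-\alpha-\delta_l(-\alpha).\]
The inequality is an equality if the minimum defining $\delta_l(-\alpha)$ is attained by a module of depth $0$.
\end{thm}

\begin{proof}
By \eqref{eqdual} and local duality,
\[H^{-j}C_k(\scG_l(\alpha))\neq0\iff H^j_\fm\left(C_{k'}(\scG_l(\alpha'))\right)\neq0.\]
With $\gamma$ as in \eqref{eqgamma}, there is a spectral sequence
\[\mathsf E_1^{-a,i}=H^i_\fm(P_l^{\gamma-a})^{\oplus\binom na}\Longrightarrow H^{i-a}_\fm\left(C_{k'}(\scG_l(\alpha'))\right),\qquad 0\leq a\leq n.\]
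If $\mathsf E_1^{-a,i}\neq0$, then $i\geq\dep P_l^{\gamma-a}$, and so $\gamma+(i-a)\geq\delta_l(-\alpha)$. Hence all terms of total degree less than $\delta_l(-\alpha)-\gamma$ vanish. It follows that $H^{-j}C_k(\scG_l(\alpha))\neq0$ implies $\gamma+j\geq\delta_l(-\alpha)$, that is,
\[k-j\leq n+1-l-\alpha-\delta_l(-\alpha).\]
If $\delta_l(-\alpha)=\infty$, we are done.

Otherwise, choose $k$ so that $\gamma$ attains the minimum, and put $j:=\dep P_l^\gamma=\delta_l(-\alpha)-\gamma$. The term $\mathsf E_1^{0,j}$ is nonzero. It receives no differential, since all terms of total degree $j-1$ vanish. It emits none, since it lies in the last column. Therefore $H^{-j}C_k(\scG_l(\alpha))\neq0$. This gives the value of the regularity, and when $j=0$ it gives the last assertion.
\end{proof}

\subsection{The weight filtration steps}

By Theorem \ref{thmreg} and the definition of $\delta$, we have $\gen\scG_l(\alpha)\leq n-\alpha-\delta$ for all $l\geq1$. Right exactness of $Q_k$ then gives
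\begin{equation}\label{eqquot}
\gen\left(W_{n_\alpha+l}\Mf/W_{n_\alpha}\Mf\right)\leq n-\alpha-\delta
\end{equation}
for every $l\geq1$ and every $\alpha$.

\begin{lem}\label{lemskoda}
Let $d$ be as in Proposition \ref{propV}. If $\gamma\in\frac1d\bZ$ and $\gamma>\max\{1,n-\delta\}$, then $\tV^\gamma=T\tV^{\gamma-1}$.
\end{lem}

\begin{proof}
The Hodge filtrations of the finitely many modules $\scM(f^{-j/d})$, $1\leq j\leq d$, are good. So by Corollary \ref{corgens} the assertion holds for $\gamma\gg0$. We proceed by descending induction. Write $\gamma=k+j/d$ with $k\geq1$ and $1\leq j\leq d$. Applying \eqref{eqquot} with twist $j/d$ and $l\gg0$, and using Corollary \ref{corgens}, we obtain
\[\tV^\gamma=\tV^{\gamma+1/d}+T\tV^{\gamma-1}.\]
By induction, $\tV^{\gamma+1/d}=T\tV^{\gamma-1+1/d}\subseteq T\tV^{\gamma-1}$.
\end{proof}

\begin{thm}\label{thmsteps}
We have $\gen W_{n_\alpha}\Mf\leq\max\{0,n-1-\lfloor\alpha+\delta\rfloor\}$. For $l\geq1$, we have $\gen W_{n_\alpha+l}\Mf\leq\max\{0,n-\lceil\alpha+\delta\rceil\}$.
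\end{thm}

\begin{proof}
Let $k\geq1$ be an integer with $k\geq n-\lfloor\alpha+\delta\rfloor$, so that $k+\alpha\geq n-\delta$. Apply Lemma \ref{lemskoda} to the least $\gamma\in\frac1d\bZ$ with $\gamma>k+\alpha$. This gives
\[W_0\tV^{k+\alpha}=\tV^{>k+\alpha}=T\tV^{>k+\alpha-1}\subseteq JW_0\tV^{k+\alpha-1}+fW_1\tV^{k+\alpha-1}.\]
By Corollary \ref{corgens}, $Q_k(W_{n_\alpha}\Mf)=0$. This proves the first bound. The second follows from the first and \eqref{eqquot}, since $n-1-\lfloor\alpha+\delta\rfloor\leq n-\lceil\alpha+\delta\rceil$.
\end{proof}

\subsection{Comparison with the Bernstein-Sato polynomial}\label{subsecBS}

The following lemma uses the argument of \cite{Dak25}, Theorem 4.27.

\begin{lem}\label{lemroots}
Let $m$ be the number of roots of $\tb_{f,\fx}(-s)$ in $\gamma-\bZ_{\geq0}$, counted with multiplicity. Then $W_m\tV^\gamma=\tV^\gamma$. In particular, $P_l^\gamma=0$ whenever $\gamma<\beta_l(\gamma)$.
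\end{lem}

\begin{proof}
Let $m_j$ be the multiplicity of $\gamma-j$. The operator $\partial_t^j$ identifies $\gr^G_{-j}\gr_V^\gamma\tB$ with $\gr^G_0\gr_V^{\gamma-j}\tB$, compatibly with $N$. By Proposition \ref{propV}.iv), this module is annihilated by $N^{m_j}$. By \eqref{eqG}, $G_{-j}\gr_V^\gamma\tB=0$ for $j\gg0$. Hence $N^m$ annihilates $G_0\gr_V^\gamma\tB$, which contains $F_0\gr_V^\gamma\tB$. This gives $W_m\tV^\gamma=\tV^\gamma$. If $\gamma<\beta_l(\gamma)$, then $m\leq l-1$, and so $P_l^\gamma=0$.
\end{proof}

\begin{cor}\label{corroots}
If $l\geq1$ and $\scG_l(\alpha)\neq0$ at $\fx$, then
\[\beta_l(\alpha)-\alpha\leq\gen\scG_l(\alpha)\leq n+1-l-\alpha-\beta_l(-\alpha).\]
The upper bound is attained if and only if $P_l^{\beta_l(-\alpha)}$ has depth $0$.
\end{cor}

\begin{proof}
By Lemma \ref{lemroots} and Proposition \ref{propgr}, $\gr^F_k\scG_l(\alpha)=0$ for $k+\alpha<\beta_l(\alpha)$. This gives the lower bound. The lemma also shows that $\delta_l(-\alpha)\geq\beta_l(-\alpha)$, with equality exactly when $P_l^{\beta_l(-\alpha)}$ has depth $0$. Now apply Theorem \ref{thmreg}.
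\end{proof}

\begin{prop}\label{propextremal}
The following are equivalent:
\begin{enumerate}
\item $\delta=\ta$;
\item $P_1^{\ta}$ has depth $0$;
\item $\fx$ is extremal.
\end{enumerate}
\end{prop}

\begin{proof}
Since $P_l^\gamma=0$ for $\gamma<\ta$, the first two conditions are equivalent by the definition of $\delta$. As $f\scO\subseteq\tV^{\ta+1}$, we have
\[P_1^{\ta}=W_1\tV^{\ta}/\tV^{>\ta}\subseteq E^{\ta}=\scO/\tV^{>\ta}.\]
By Proposition \ref{propV}, the support of the sheaf $E^{\ta}$ near $\fx$ is $\Sigma:=\{\fy\in Z\mid\ta_{f,\fy}=\ta\}$.

The ring $E^{\ta}$ is reduced, by the following argument (cf.\ \cite{SY26}). Put $\Phi:=\gr_V^{\ta}\tB$. Then $F_{-1}\Phi=0$ by \eqref{eqG}, and $F_0\Phi=E^{\ta}$. Let $h\neq0$ be a function vanishing on $\Sigma$. The kernel $\Phi'$ of $\Phi\to\Phi[h^{-1}]$ contains $F_0\Phi$. With the induced filtration, it underlies a mixed Hodge module supported in $\{h=0\}$. Such a module satisfies $hF_k\Phi'\subseteq F_{k-1}\Phi'$ (\cite{Sai88a}, Lemme 3.2.6). So $hE^{\ta}=0$, as required.

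Assume iii). By Lemma \ref{lemroots}, $P_1^{\ta}=E^{\ta}$. This module is nonzero and supported at $\fx$, so ii) holds.

Assume ii). Then $\fm$ is an associated prime of the reduced ring $E^{\ta}$. Hence $E^{\ta}=\bC$, so that $\Sigma=\{\fx\}$ and $1\in W_1\tV^{\ta}$. By Lemma \ref{lemsymbol}.i) and \eqref{eqG}, $N$ annihilates the class of $1$ in $\Phi$. This class generates $\gr^G_0\Phi$ over $\scD_X[s]$. By Proposition \ref{propV}.iv), the root $\ta$ is therefore simple.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}.i) and ii)]
We begin with ii). If $l=0$, it follows from Theorem \ref{thmsteps} and $\delta\geq\ta$. If $l\geq1$, then either $\alpha+\ta\notin\bZ$, or $\delta>\ta$ by Proposition \ref{propextremal}. In both cases $\lceil\alpha+\delta\rceil\geq\lfloor\alpha+\ta\rfloor+1$, and Theorem \ref{thmsteps} applies again.

For i), put $k:=n-\alpha-\ta$. By Proposition \ref{propextremal} and Theorem \ref{thmreg}, $Q_k(\scG_1(\alpha))\neq0$. In particular $k\geq0$, so Theorem \ref{thmsteps} bounds the generating level by $k$.

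For $j\geq2$ the complex $C_k(\scG_j(\alpha))$ is acyclic. Indeed, by \eqref{eqdual} and \eqref{eqgamma}, its dual involves only modules $P_j^\gamma$ with $\gamma\leq\ta+1-j<\ta$. Since $C_k$ is exact on strict short exact sequences, we get
\[Q_k\left(W_{n_\alpha+l}\Mf/W_{n_\alpha}\Mf\right)\simeq Q_k(\scG_1(\alpha))\neq0.\]
This is a quotient of $Q_k(W_{n_\alpha+l}\Mf)$, which is therefore nonzero.
\end{proof}

\section{Isolated singularities}\label{seciso}

\noindent In this section $\fx$ is an isolated critical point, and we transfer Corollary \ref{corgens} to the Milnor algebra $A$. The filtration $V^\bullet A$ agrees with the one induced from the Brieskorn lattice (\cite{JKSY22}, Proposition 1.4). So the degrees of $\gr_VA$ form the spectrum of $f$. The least is $\ta$ and the greatest is $n-\ta$. By the theorem of Varchenko and Scherk-Steenbrink \cite{SS85}, the strings correspond to the Jordan blocks of the monodromy.

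Each $\gr_V^\gamma\tB$ is now supported at $\fx$. By Kashiwara's equivalence for mixed Hodge modules, it is the filtered direct image $H\otimes\bC[\partial_1,\ldots,\partial_n]$ of a finite-dimensional filtered vector space $H$, and $N$ is induced from $H$. Taking $\gr^F$, we find
\begin{equation}\label{eqfree}
(E,\nu)\simeq(\overline E\otimes_\bC S,\ \overline\nu\otimes1),\qquad\text{where }\overline E:=E/(\xi_1,\ldots,\xi_n)E.
\end{equation}
In particular, $E$ and $E/\ker\nu^l$ are free graded $S$-modules, and $\ker\nu^l\to\ker\overline\nu^{\,l}$ is surjective.

\begin{lem}\label{lemJ}
For all $\gamma\in\bQ$ and $l\geq0$, we have $J\cap W_l\tV^\gamma=JW_l\tV^{\gamma-1}$.
\end{lem}

\begin{proof}
The inclusion $\supseteq$ is clear. Let $g=\sum_ia_i\partial_if\in W_l\tV^\gamma$. Suppose that all $a_i$ lie in $\tV^\beta$ for some $\beta<\gamma-1$, as is the case for $\beta\ll0$. Then $\sum_i\xi_i\overline a_i=0$ in $E^{\beta+1}$. Since $E$ is free, there is an antisymmetric matrix $(b_{ij})$ with entries in $\tV^{\beta-1}$ such that $\overline a_i=\sum_j\xi_j\overline b_{ij}$. Replacing $a_i$ by $a_i-\sum_jb_{ij}\partial_jf$ leaves $g$ unchanged and moves all $a_i$ into $\tV^{>\beta}$.

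After finitely many such steps, all $a_i$ lie in $\tV^{\gamma-1}$. Now $\sum_i\xi_i\overline a_i=0$ in the free module $E/\ker\nu^l$. One more step of the same kind moves all $a_i$ into $W_l\tV^{\gamma-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}]
For $l\gg0$, Lemma \ref{lemJ} says that $J\cap\tV^\gamma=J\tV^{\gamma-1}$. Hence $\gr_VA=\overline E$, and $\overline\nu$ is induced by $f$. Since $\ker\nu^l\to\ker\overline\nu^{\,l}$ is surjective, the image of $W_l\tV^\gamma$ in $A$ is
\[A_l^\gamma:=\{u\in V^\gamma A\mid f^lu\in V^{>\gamma+l}A\}.\]

i) By Corollary \ref{corgens} and Lemma \ref{lemJ}, for $k\geq1$ we have
\[Q_k(W_{n_\alpha+l}\Mf)\simeq A_l^{k+\alpha}/fA_{l+1}^{k+\alpha-1}.\]
Directly from the definition, $fA_{l+1}^{\gamma-1}=A_l^\gamma\cap fV^{\gamma-1}A$. Finally, $Q_0\simeq W_l\tV^\alpha\neq0$. This proves i).

ii) By Proposition \ref{propgr}, \eqref{eqP} and \eqref{eqfree}, $Q_k(\scG_l(\alpha))$ is the part of degree $k+\alpha$ of
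\[\overline P_l:=\ker\overline\nu^{\,l}\big/\left(\ker\overline\nu^{\,l-1}+\overline\nu\ker\overline\nu^{\,l+1}\right).\]
The first elements of the strings of length $l$ form a basis of $\overline P_l$.

iii) We have $P_l\simeq\overline P_l\otimes S$, and each nonzero $P_l^\gamma$ has depth $0$. So $\delta_l(\lambda)$ is the least degree in $\lambda+\bZ$ in which a string of length $l$ begins. This gives the description of $\delta$.

Suppose that $\alpha+\delta\in\bZ$, and put $k:=n-\alpha-\delta$. Choose $l$ with $\delta_l(-\alpha)+l-1=\delta$. By Theorem \ref{thmreg}, $\gen\scG_l(\alpha)=k$, and in particular $k\geq0$. By ii), a string begins in degree $k+\alpha$, so $V^{k+\alpha}A\neq fV^{k+\alpha-1}A$. Part i), applied to the last weight step, gives $\gen\Mf\geq k$. Theorem \ref{thmsteps} gives the reverse inequality.
\end{proof}

\begin{cor}\label{corqh}
\hfill
\begin{enumerate}
\item If $f$ is weighted homogeneous, then $\fx$ is extremal, and equality holds in Theorem \ref{thmA}.ii).
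\item If $f^e\in J$, then $\gen\Mf\geq n-\lceil\alpha+\ta\rceil-e+1$.
\end{enumerate}
\end{cor}

\begin{proof}
i) Here $fA=0$. All strings have length $1$, so $\delta=\ta$ and $\fx$ is extremal. For $l=0$, the condition in Theorem \ref{thmD}.i) is $V^{>k+\alpha}A\neq0$, that is, $k+\alpha<n-\ta$. For $l\geq1$ it is $V^{k+\alpha}A\neq0$, that is, $k+\alpha\leq n-\ta$. The assertion follows.

ii) Let $k=\gen\Mf$. By Theorem \ref{thmD}.i), $V^{k+e+\alpha}A=f^eV^{k+\alpha}A=0$. Hence $k+e+\alpha>n-\ta$.
\end{proof}

\section{Examples and optimality}\label{secegs}

\noindent In all examples $\fx$ is the origin of $\bC^n$. We use three facts, the first two of which concern functions $g$ and $h$ in disjoint sets of variables.

\begin{enumerate}[label=\alph*)]
\item Multiplication induces a graded isomorphism $E(g)\boxtimes E(h)\simeq E(g+h)$ (\cite{MSS20}, Theorem 2.2 and Corollary 2.3). Under it, $\nu$ becomes $\nu\boxtimes1+1\boxtimes\nu$. In particular, minimal exponents add.
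\item The mixed Hodge module $\scO(*gh)$ is the external product of $\scO(*g)$ and $\scO(*h)$, so generating levels add. Moreover, $b_{gh}=b_gb_h$ by \cite{Lee24}.
\item Consider graded vector spaces with nilpotent endomorphisms of the same positive degree. By the Clebsch-Gordan rule, the tensor product of two strings, with the sum of the two operators, splits into strings whose mean degree is the sum of the two mean degrees.
\end{enumerate}

\subsection{Optimality}

The next proposition completes the proofs of Theorems \ref{thmA} and \ref{thmB}.

\begin{prop}\label{propopt}
Fix $n$ and $\alpha$.
\begin{enumerate}
\item Every value of $\lfloor\alpha+\ta\rfloor$ that occurs in dimension $n$ occurs for a weighted homogeneous isolated singularity.
\item Let $l\geq1$ and $c\in\bZ$. Suppose that some function of $n$ variables has $\lceil\alpha+\ta\rceil=c$ and $\scG_l(\alpha)\neq0$. Then there is such a function with
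\[\gen\scG_l(\alpha)=n+1-l-c\quad\text{and}\quad\beta_l(-\alpha)=c-\alpha.\]
\end{enumerate}
\end{prop}

\begin{proof}
Let $g=y_1^d+\cdots+y_p^d+z_1^2+\cdots+z_q^2$. Its spectrum consists of the numbers $q/2+(j_1+\cdots+j_p)/d$ with $0<j_i<d$, and $\nu=0$ on $E(g)$.

i) We always have $0<\ta\leq n/2$ (\cite{Sai94}, Theorem 0.4). For $p+q=n$ and $d\gg0$, the function $g$ has $\lfloor\alpha+\ta\rfloor=\lfloor\alpha+q/2\rfloor$. As $q$ runs from $0$ to $n$, this takes every integer value from $\lfloor\alpha\rfloor$ to $\lfloor\alpha+n/2\rfloor$.

ii) Put $\beta:=c-\alpha>0$. For the given function, $\beta_l(-\alpha)\geq\beta$ and $\beta_l(\alpha)\geq\ta>\max\{0,\beta-1\}$. By Corollary \ref{corroots}, $\beta_l(\alpha)+\beta_l(-\alpha)\leq n+1-l$. Hence $l\leq n$ and $2\beta-2<n-l$. We may therefore put
\[q:=\max\{0,\lceil2\beta-2\rceil\},\qquad p:=n-l-q\geq0.\]
Then $\beta-1\leq q/2<\beta$. We also have $\beta<q/2+p+1$: this is clear if $p\geq1$, and for $p=0$ it is the inequality $2\beta-2<n-l$. Choose a large even $d$ with $d\alpha\in\bZ$, such that $\beta$ lies in
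\[I:=\tfrac1d\bZ\cap\left[\tfrac q2+\tfrac{p+1}d,\ \tfrac q2+(p+1)\left(1-\tfrac1d\right)\right].\]
Let $h=(x_1\cdots x_l)^d$ and $f=h+g$, where $g$ is omitted if $l=n$. The minimal exponent of $h$ is $1/d$. By a), $f$ has $\ta=q/2+(p+1)/d\in(\beta-1,\beta]$, so $\lceil\alpha+\ta\rceil=c$.

For $0<j<d$, the mixed Hodge module $\scM(h^{-j/d})$ is isomorphic to $\scO(*x_1\cdots x_l)$. The class of $1/(x_1\cdots x_l)$ is a nonzero element of $F_0\gr^W_{2l}$ of the latter. By Proposition \ref{propgr}, $P_l(h)/(\xi)P_l(h)$ is nonzero in each degree $j/d$ with $0<j<d$. By a), $P_l(f)\simeq P_l(h)\otimes_\bC E(g)$. So $P_l(f)/(\xi)P_l(f)$ is nonzero in every degree in $I$.

The set $I$ is symmetric about $(n+1-l)/2$, so it contains $n+1-l-\beta=(n+1-l-c)+\alpha$. Hence $\gen\scG_l(\alpha)\geq n+1-l-c$. Since $\beta_l(-\alpha)\geq\beta$, Corollary \ref{corroots} now gives both equalities.
\end{proof}

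\subsection{Comparison with the earlier bounds}

\begin{eg}\label{egroots}
Let $l,c\geq2$ and $f=y_1\cdots y_{l-1}(z_1^2+\cdots+z_{2c}^2)$, so that $n=2c+l-1$. Take $\alpha=1$. Then $\tb_f(s)=(s+1)^{l-1}(s+c)$, so $\ta=1$ and $\beta_l(-1)=c$. Thus \eqref{eqDgr} gives $\gen\scG_l(1)\leq2c-2$, while Theorem \ref{thmB} gives the upper and lower bound $c-1$. The module $\scG_l(1)$ is indeed nonzero. By b), it is the external product of the top weight quotients of the factors, which have weight $2$ for each $y_i$ and weight $2c+2$ for the quadric.
\end{eg}

\begin{eg}
Let $f=x_1\cdots x_n$ with $n\geq2$. For $\alpha<1$ the module $\Mf$ is pure. For $1\leq l\leq n-1$, $\scG_l(1)$ is the sum of the direct images of $\scO_Y$, with Hodge filtration beginning in degree $0$, where $Y$ runs over the coordinate subspaces of codimension $l+1$. So $P_l^\gamma$ has depth $n-l-1$ for $\gamma\in\bZ_{\geq1}$, and vanishes otherwise. Hence $\delta=n-1$, whereas $\ta=1$.
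\end{eg}

\begin{eg}\label{egcusp}
The cusp singularity $g=xyz+x^4+y^4+z^4$ has spectral numbers $1$ and $2$, each once, and $\frac54,\frac32,\frac74$, each three times. As $g$ does not lie in its Jacobian ideal, there is one string of length $2$, in degrees $1$ and $2$. The other nine strings have length $1$. (By Theorem \ref{thmD}.ii), $\scO(*g)$ therefore has $\gr^W_5=0$ and $\gr^W_6\neq0$. So the weights can have gaps, a point left open in \cite{Dak25}, Remark 4.29.)

Let $f$ be the sum of $4m$ copies of $g$ in disjoint variables, so that $n=12m$ and $\ta=4m$. Every string of $g$ has mean degree at least $\frac54$. By a) and c), every string of $f$ ends in degree at least $5m$. Equality holds for a product of strings of length $1$ and degree $\frac54$. So $\delta=5m$, and Theorem \ref{thmD}.iii) gives
\[\gen\scO_X(*f)=7m-1.\]
The bound \eqref{eqMP} is $8m-1$.
\end{eg}

\subsection{Discrete invariants do not determine the generating level}\label{subsecno}

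\begin{proof}[Proof of Theorem \ref{thmE}.i)]
Let $g_1,g_2,g_3$ be the simple singularities $A_2,D_4,A_5$, each in $2c$ variables. The roots of $\tb_{g_i}(-s)$ are simple, and are respectively
\[c\pm\tfrac16;\qquad c,\ c\pm\tfrac13;\qquad c,\ c\pm\tfrac16,\ c\pm\tfrac13.\]
By b), the functions $g_1(y)g_2(z)$ and $g_3(y)z_1$ on $\bC^{2c}\times\bC^{2c}$ have the same Bernstein-Sato polynomial. By Corollary \ref{corqh}, $\gen\scO(*g_i)=c-1$ for each $i$. So the two generating levels are $2c-2$ and $c-1$. Take $c=C+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmE}.ii)]
Fix $r\geq\max\{3,C+1\}$. Define pairwise coprime integers
\[p_1=3,\quad p_2=5,\quad p_i=p_1\cdots p_{i-1}+1\ \ (3\leq i<r),\quad p_r=p_1\cdots p_{r-1}-1.\]
Put $b_2=3$ and $b_i=1$ for $i\neq2$, so that $b_i\leq p_i-2$ for all $i$. By induction, $\sum_{i\leq j}b_i/p_i=1-1/(p_1\cdots p_j)$ for $2\leq j<r$. With $d:=p_1\cdots p_r$, it follows that
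\[\sum_{i=1}^r\frac{b_i}{p_i}=1+\frac1d,\qquad\sigma:=\sum_{i=1}^r\frac1{p_i}=\frac35+\frac1d\in(0,1).\]
Let $m:=rd+1$. In the $n=rm$ variables $x_{ia}$, consider
\[f_\tau:=\sum_{a=1}^m\sum_{i=1}^rx_{ia}^{p_i}+\tau L,\qquad L:=\sum_{a=1}^m\prod_{i=1}^rx_{ia}^{b_i}.\]
This is semi-weighted-homogeneous when $x_{ia}$ has weight $1/p_i$; compare \cite{Sai09}, Section 5, for the Hodge filtration of such singularities. The filtration $V^\bullet A$ is then induced by the weighted degree (\cite{Sai88b}; \cite{JKSY22}, Section 1). For every $\tau$ we have
\[\gr_VA=R:=R_1^{\otimes m},\qquad R_1:=\bC[x_1,\ldots,x_r]/(x_1^{p_1-1},\ldots,x_r^{p_r-1}),\]
where $x^u\in R_1$ has degree $\sum_i(u_i+1)/p_i$. So the Milnor number and spectrum are constant, and $\ta=m\sigma$. The top degree of $R$ is $\theta:=m(r-\sigma)$. The number $e_0:=\theta+\sigma=n-rd\sigma$ is an integer greater than $r$. By Corollary \ref{corqh},
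\[\gen\scO_X(*f_0)=\lfloor\theta\rfloor-1=e_0-2.\]

Now let $\tau\neq0$. We claim that
\begin{equation}\label{eqonto}
V^eA=f_\tau V^{e-1-1/d}A\qquad\text{for all } e\in\tfrac1d\bZ\text{ with } e\geq\theta-r.
\end{equation}
Applying the Euler vector field to $f_\tau$ shows that $f_\tau\equiv-\frac\tau dL$ modulo $J$. So multiplication by $f_\tau$ raises $V$ by $1+1/d$, and induces a nonzero multiple of $L$ on $R$.

Decompose $R_1$ into strings for multiplication by $x^b$. The top degree $r-\sigma$ of $R_1$ is spanned by $\prod_ix_i^{p_i-2}$, which is divisible by $x^b$. So no string of length $1$ lies in the top degree, and every string has mean degree at most $r-\sigma-1/d$. By c), every string of $L$ on $R$ has mean degree at most $\theta-m/d<\theta-r$, and so begins in degree less than $\theta-r$. Thus $R^e\subseteq LR$ for $e\geq\theta-r$. As the filtration on $A$ is finite, \eqref{eqonto} follows by descending induction on $e$.

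Next, suppose that $R^e\neq0$ for an integer $e$. Then $\theta-e=\sum_iu_i/p_i$ with $u_i\in\bZ_{\geq0}$, so that $\sum_i(u_i+1)/p_i=e_0-e$ is an integer. Since the $p_i$ are pairwise coprime, each $p_i$ divides $u_i+1$. Hence $e\leq e_0-r$.

For every integer $e>e_0-r$ we therefore have $R^e=0$, and \eqref{eqonto} gives
\[V^eA=V^{e+1/d}A=f_\tau V^{e-1}A.\]
By Theorem \ref{thmD}.i) with $\alpha=1$ and $l\gg0$,
\[\gen\scO_X(*f_\tau)\leq e_0-r-1=\gen\scO_X(*f_0)-(r-1).\qedhere\]
\end{proof}

\begin{thebibliography}{JKSY22}

\bibitem[Dak25]{Dak25} H.~Dakin, \emph{Weight filtration and generating level}, arXiv:2503.14216 (2025).

\bibitem[DV23]{DV23} D.~Davis and K.~Vilonen, \emph{Unitary representations of real groups and localization theory for Hodge modules}, arXiv:2309.13215 (2023).

\bibitem[DY26]{DY26} D.~Davis and R.~Yang, \emph{On the Hodge and $V$-filtrations of mixed Hodge modules}, Selecta Math. (N.S.) 32 (2026), article 48.

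\bibitem[JKSY22]{JKSY22} S.-J.~Jung, I.-K.~Kim, M.~Saito and Y.~Yoon, \emph{Hodge ideals and spectrum of isolated hypersurface singularities}, Ann. Inst. Fourier 72 (2022), 465--510.

\bibitem[Lee24]{Lee24} J.~Lee, \emph{Multiplicative Thom-Sebastiani for Bernstein-Sato polynomials}, arXiv:2402.04512 (2024).

\bibitem[LP26]{LP26} A.~C.~L\H{o}rincz and M.~Perlman, \emph{Calculating Hodge and weight filtrations on localizations}, arXiv:2609.36180 (2026).

\bibitem[LY26]{LY26} A.~C.~L\H{o}rincz and R.~Yang, \emph{Filtrations on D-modules and multiplicities of roots of Bernstein-Sato polynomials}, arXiv:2609.05215 (2026).

\bibitem[MSS20]{MSS20} L.~Maxim, M.~Saito and J.~Sch\"urmann, \emph{Thom-Sebastiani theorems for filtered $\mathcal D$-modules and for multiplier ideals}, Int. Math. Res. Not. (2020), 91--111.

\bibitem[MP20a]{MP20a} M.~Musta\c{t}\u{a} and M.~Popa, \emph{Hodge filtration, minimal exponent, and local vanishing}, Invent. Math. 220 (2020), 453--478.

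\bibitem[MP20b]{MP20b} M.~Musta\c{t}\u{a} and M.~Popa, \emph{Hodge ideals for $\mathbb Q$-divisors, $V$-filtration, and minimal exponent}, Forum Math. Sigma 8 (2020), e19.

\bibitem[Ola23]{Ola23} S.~Olano, \emph{Weighted Hodge ideals of reduced divisors}, Forum Math. Sigma 11 (2023); arXiv:2208.03271.

\bibitem[Sai88a]{Sai88a} M.~Saito, \emph{Modules de Hodge polarisables}, Publ. RIMS 24 (1988), 849--995.

\bibitem[Sai88b]{Sai88b} M.~Saito, \emph{Exponents and Newton polyhedra of isolated hypersurface singularities}, Math. Ann. 281 (1988), 411--417.

\bibitem[Sai90]{Sai90} M.~Saito, \emph{Mixed Hodge modules}, Publ. RIMS 26 (1990), 221--333.

\bibitem[Sai94]{Sai94} M.~Saito, \emph{On microlocal $b$-function}, Bull. Soc. Math. France 122 (1994), 163--184.

\bibitem[Sai09]{Sai09} M.~Saito, \emph{On the Hodge filtration of Hodge modules}, Mosc. Math. J. 9 (2009).

\bibitem[Sai16]{Sai16} M.~Saito, \emph{Hodge ideals and microlocal $V$-filtration}, arXiv:1612.08667 (2016).

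\bibitem[SS85]{SS85} J.~Scherk and J.~H.~M.~Steenbrink, \emph{On the mixed Hodge structure on the cohomology of the Milnor fibre}, Math. Ann. 271 (1985), 641--665.

\bibitem[Sch16]{Sch16} C.~Schnell, \emph{On Saito's vanishing theorem}, Math. Res. Lett. 23 (2016), 499--527.

\bibitem[SY26]{SY26} C.~Schnell and R.~Yang, \emph{Higher multiplier ideals}, J. Reine Angew. Math. 832 (2026), 153--197.

\bibitem[Zha21]{Zha21} M.~Zhang, \emph{Hodge filtration and Hodge ideals for $\mathbb Q$-divisors with weighted homogeneous isolated singularities or convenient non-degenerate singularities}, Asian J. Math. 25 (2021), 641--664.

\end{thebibliography}

\end{document}
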